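\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Level splitting for a quantum-mechanical particle on an elliptical path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two families of Hamiltonian operators for a particle on an ellipse. The first one, $H_\mu$, consists of all the symmetric orderings of the kinetic energy and includes the two models proposed by Fern\'andez ($\mu=0$ and $\mu=-1/2$). We prove that its spectrum is nondegenerate on every noncircular ellipse if and only if $0<|\mu|\le3$. In this range the sign of $\mu$ fixes the order of the two states of every doublet, and the $n$th level splits at exactly the $n$th order of perturbation theory. The second family includes the Hamiltonian of a thin wire with the curvature potential of da Costa. Here too every level splits for every eccentricity, at exactly the $n$th order, and the state that is even about the major axis is always the lower one. For both families we derive the exponentially small splitting of the highly excited levels.
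\end{abstract}

\section{Introduction}

The excited levels of a particle on a circle are two-fold degenerate, and a simple question about this textbook model is what happens to them when the circle becomes an ellipse. The answer depends on how the motion is quantized. Fern\'andez\cite{F25} recently compared two choices. The first is exactly solvable and keeps the degeneracy. For the second he calculated the lowest levels through fourth order and inferred that the $n$th one splits at order $n$. These operators belong to the family of orderings of von Roos\cite{R83}. Confinement to a thin wire leads to a third choice, with an attractive curvature potential\cite{JK71,C81}. Curvature effects on elliptical rings have been studied for a long time\cite{SRS77,MRC96,S22}, and so have such operators on general closed curves\cite{EHL99}.

We will see that the second model of Fern\'andez reduces to the Mathieu equation. His conjecture therefore follows from the classical result of Levy and Keller\cite{LK63}, and the absence of degeneracy from Ince's theorem\cite{I22}. (Recent results on the Mathieu gaps are given in \cite{A26}.) For a general ordering, or for the wire, there is one more singular point and the three-term recurrence relation on which Ince's argument rests\cite{MW66} is lost. Perturbation theory shows for wide classes of equations that the $n$th splitting is \emph{at most} of order $n$\cite{LK63,MP19}, and complex WKB methods describe large $n$\cite{PK61,B82,G87}. Neither excludes a degeneracy for given $n$ and eccentricity. The purpose of this paper is to settle that question for all levels and all ellipses, which as far as we know has not been done. Our main tool is Green's identity along complex paths, an idea that goes back to Hille\cite{H76} and has been used to prove the reality of $\mathcal{PT}$-symmetric spectra\cite{S02}.

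In section~\ref{sec:models} we define the models and state the results. In section~\ref{sec:path} we relate the splitting to a Wronskian on a complex path. In section~\ref{sec:order} we determine its sign for the orderings, and in section~\ref{sec:wire} for the wire. Section~\ref{sec:PT} deals with perturbation theory and section~\ref{sec:high} with large quantum numbers. In section~\ref{sec:deg} we show that the bound $|\mu|\le3$ cannot be improved. Section~\ref{sec:concl} contains the conclusions.

\section{The models}
\label{sec:models}

We keep the dimensionless notation of \cite{F25}. The semi-axes are $1$ and $\sqrt{1+\xi}$, with $\xi>-1$, and
\begin{equation}
g=1+\xi\cos^2\phi,\qquad A=\frac{1}{\sqrt g}\frac{d}{d\phi}=\frac{d}{ds}.
\end{equation}
We measure the arc length $s$ from an end of the major axis and call the perimeter $4\ell$. Let $g_1\le g_2$ be the numbers $1$ and $1+\xi$, and
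\[
S=g_1+g_2,\qquad P=g_1g_2,\qquad \Pi=(g-g_1)(g-g_2).
\]
Then $g_s^2=-4\Pi/g$, where the subscript denotes a derivative, and $g$ increases from $g_1$ to $g_2$ on $0\le s\le\ell$. The curvature is given by $\kappa^2=P/g^3$.

We consider the following operators on $2\pi$-periodic functions of $\phi$:
\begin{align}
H_\mu&=-g^{-\mu}Ag^{\mu}A=-g^{-\mu-1/2}\frac{d}{d\phi}g^{\mu-1/2}\frac{d}{d\phi},&&\mu\in\mathbb R,\\
G_\beta&=-A^2-\beta\kappa^2,&&0<\beta\le1.
\end{align}
With $a=-(2\mu+1)/4$ we have
\[
g^{-a}H_\mu g^{a}=-g^{a}\frac{d}{d\phi}g^{-1-2a}\frac{d}{d\phi}g^{a},
\]
which is the general von Roos operator with equal outer exponents. The models of \cite{F25} are $H_0$ and $H_{-1/2}$, and the Hamiltonian of the wire is $G_{1/4}$.

Let $\psi$ be an eigenfunction, and put $f=g^{\mu/2}\psi$ for $H_\mu$ and $f=\psi$ for $G_\beta$. Then
\begin{equation}
-f_{ss}-qf=Ef, \label{eq:schro}
\end{equation}
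where $q$ is, respectively,
\begin{equation}
q_\mu=\frac{\mu(\mu-1)}{g}-\frac{\mu(\mu-2)S}{g^2}+\frac{\mu(\mu-3)P}{g^3}
\qquad\text{or}\qquad \frac{\beta P}{g^3}. \label{eq:q}
\end{equation}
This is a Hill equation with an even potential of period $2\ell$. We call $E_n^e$ ($n\ge0$) and $E_n^o$ ($n\ge1$) the eigenvalues of the states that are even and odd in $s$. They obey the same boundary conditions at $s=0$ and $s=\ell$ as $\cos(n\pi s/2\ell)$ and $\sin(n\pi s/2\ell)$, respectively. By the oscillation theorem\cite{MW66}, every eigenvalue with index $n$ lies strictly below both with index $n+1$. Hence a degeneracy can only occur through the vanishing of
\begin{equation}
\Delta_n=E_n^e-E_n^o,\qquad n\ge1.
\end{equation}

The operator $H_\mu$ has $E_0^e=0$, so its other eigenvalues are positive. If $H_\mu\psi=E\psi$ with $E>0$, then $g^\mu A\psi$ is an eigenfunction of $H_{-\mu}$ with the same eigenvalue and the opposite parity. Therefore
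\begin{equation}
\Delta_n(-\mu)=-\Delta_n(\mu). \label{eq:dual}
\end{equation}
This accounts for the degeneracy of $H_0$. It also links $H_{-1/2}$ to $H_{1/2}$, whose eigenvalue equation $\psi_{\phi\phi}+Eg\psi=0$ is Mathieu's.

We will prove the following statements.
\begin{enumerate}
\item[(a)] For $H_\mu$ with $0<|\mu|\le3$, we have $\mu\Delta_n>0$ for all $n\ge1$ and all $\xi\neq0$.
\item[(b)] For $G_\beta$, we have $\Delta_n<0$ for all $n\ge1$ and all $\xi\ne0$.
\item[(c)] In both cases $\Delta_n/|\xi|^n$ has a finite, nonzero limit as $\xi\to0$.
\item[(d)] For every $|\mu|>3$ there are $n\ge1$ and $\xi\ne0$ such that $\Delta_n=0$.
\end{enumerate}

\section{The complex path}
\label{sec:path}

We now let $g$ vary in the upper half-plane $\mathbb H$. Its boundary consists of
\[
C_1=(0,g_1),\quad C_2=(g_1,g_2),\quad C_3=(g_2,\infty),\quad C_4=(-\infty,0).
\]
We write $\theta=\arg g$ and $\theta_j=\arg(g-g_j)$, all in $[0,\pi]$, and take $\sqrt\Pi=\sqrt{g-g_1}\sqrt{g-g_2}$ with principal roots. The Schwarz--Christoffel integral
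\begin{equation}
t(g)=\int_0^g\frac{\sqrt{g}\,dg}{2\sqrt\Pi},\qquad
\tau=-t(g_1)=\int_0^{g_1}\frac{\sqrt g\,dg}{2\sqrt{|\Pi|}},
\end{equation}
sends $C_1$ to $(-\tau,0)$ and $C_2$ to the segment $t=-\tau-is$, $0<s<\ell$. It sends $C_3$ to the horizontal half-line that runs to the right from $-\tau-i\ell$, and $C_4$ to the positive imaginary axis. It thus maps $\mathbb H$ conformally onto the region bounded by these lines, where $-\pi<\arg t<\pi/2$. We have $t\sim-g^{3/2}/(3\sqrt P)$ at the origin and $t\sim\sqrt g$ at infinity. Equation (\ref{eq:schro}) becomes
\begin{equation}
f_{tt}=(E+q)f. \label{eq:t}
\end{equation}
In section~\ref{sec:PT} we will need this equation for $g_1=g_2=1$, where $C_2$ is absent and $\tau=\infty$. The inequalities (\ref{eq:sigma}), (\ref{eq:Rpos}) and (\ref{eq:Rneg}) below are proved for that case too.

Our path $\Gamma\subset\mathbb H$ is the curve on which $t$ is real and positive. It leaves the origin at the angle $\theta=2\pi/3$. To follow it further we introduce
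\begin{equation}
\sigma=\arg\left(g\frac{dt}{dg}\right)=\frac32\theta-\frac12(\theta_1+\theta_2).
\end{equation}
This function takes the values $-\pi,-\pi/2,0,\pi/2$ on $C_1,C_2,C_3,C_4$. Hence the bounded harmonic function $\sigma-\arg t$ vanishes on $C_1\cup C_4$ and is positive on $C_2\cup C_3$. By the maximum principle, which for bounded functions allows finitely many exceptional boundary points, it is positive in $\mathbb H$. Also $\sigma<\theta/2$ in $\mathbb H$, because $\theta_j>\theta$. On $\Gamma$ we then have $\theta_t=\im(g_t/g)=-|g_t/g|\sin\sigma<0$. Thus
\begin{equation}
0<\sigma<\theta/2,\qquad 0<\theta<2\pi/3\qquad\text{on }\Gamma. \label{eq:sigma}
\end{equation}

Let $E=k^2$ with $k>0$. Since $q=O(t^{-2})$ at infinity, the usual Volterra iteration along horizontal lines\cite{O74} gives a unique solution with
\begin{equation}
f\sim e^{-kt},\qquad f_t\sim-ke^{-kt},\qquad \re t\to+\infty.
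\end{equation}
From now on $f$ denotes this solution. Note that $e^{-ik\ell}f$ is real on $C_3$. Because $q$ is real on $C_1$, the Wronskian
\begin{equation}
R(E)=-\im(\bar ff_t)\big|_{C_1}
\end{equation}
does not depend on the point of $C_1$.

To relate $R$ to the splitting we take $\xi\ne0$. Let $u$ and $v$ be the solutions of (\ref{eq:schro}) with $u=1$, $u_s=0$ and $v=0$, $v_s=1$ at $s=\ell$. On $C_2$ we have $f_s=-if_t$, so that
\[
e^{-ik\ell}f=a_1u+ia_2v,\qquad a_1=e^{-ik\ell}f(g_2),\quad a_2=-e^{-ik\ell}f_t(g_2),
\]
with $a_1$ and $a_2$ real. Evaluation of $R$ at $s=0$ gives
\[
R=-\re(\bar ff_s)=-a_1^2uu_s-a_2^2vv_s.
\]
Put $(\chi,a_*)=(u,a_1)$ if $n$ is even and $(\chi,a_*)=(v,a_2)$ if $n$ is odd. At $E=E_n^o$ the other one of the two solutions vanishes at $s=0$. Hence $R=-a_*^2\chi(0)^2M$ there, where $M(E)=\chi_s(0)/\chi(0)$.

The function $M$ vanishes at $E_n^e$. Its poles are the $E_j^o$ with $j-n$ odd, so none lies between $E_n^e$ and $E_n^o$. Differentiating (\ref{eq:schro}) with respect to $E$ we obtain $M'(E)=\chi(0)^{-2}\int_0^\ell\chi^2ds>0$. By the mean value theorem, provided that $E_n^o>0$,
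\begin{equation}
R(E_n^o)=a_*^2\,\chi(0)^2\,M'(E_*)\,\Delta_n, \label{eq:RD}
\end{equation}
where $E_*$ lies between the two eigenvalues and the other factors are evaluated at $E_n^o$. We conclude that if $R(E_n^o)\neq0$, then $\Delta_n$ is nonzero and has the same sign.

\section{Level ordering}
\label{sec:order}

We consider $H_\mu$ with $0<\mu\le3$ and $E>0$. The most singular term of $q_\mu$ is invariant under $\mu\to3-\mu$. We exploit this by setting
\[
\lambda=\min(\mu,3-\mu)\in[0,\tfrac32],\qquad B=\mu-\lambda\ge0,\qquad w=g^\lambda,\qquad y=g^{-\lambda/2}f.
\]
It follows from (\ref{eq:q}) and (\ref{eq:t}) that
\begin{equation}
(wy_t)_t=w(E+U)y,\qquad U=q_\mu-q_\lambda=B\,\frac{2g-S}{g^2}.
\end{equation}
Let $\Phi$ be a primitive of $wU$ with respect to $t$ that is real on $C_1$, with $\Phi=0$ if $B=0$. Explicitly,
\begin{equation}
d\Phi=Bg^{\lambda-3/2}\,\frac{2g-S}{2\sqrt\Pi}\,dg=Bg^{\lambda-3/2}\,d\sqrt\Pi. \label{eq:Phi}
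\end{equation}
We need two inequalities.

The first one is
\begin{equation}
\im\Phi>0\quad\text{in }\mathbb H\qquad(B>0). \label{eq:pick}
\end{equation}
Here $\lambda<3/2$, so $\gamma=\lambda-1/2$ satisfies $|\gamma|<1$. The function $p=g^\gamma/\gamma$ (or $p=\log g$ if $\gamma=0$) therefore has $\im p>0$ in $\mathbb H$. If $g_1=g_2$, then $\Phi-Bp$ is a real constant and we are done. Otherwise we inspect the boundary. On $C_2$ we have $\sqrt\Pi=i\sqrt{|\Pi|}$, and integration by parts gives
\[
\im\Phi=Bg^{\lambda-3/2}\sqrt{|\Pi|}+B\left(\tfrac32-\lambda\right)\int_{g_1}^gg^{\lambda-5/2}\sqrt{|\Pi|}\,dg>0.
\]
On $C_3$, $\im\Phi$ keeps its positive value at $g_2$. Expanding (\ref{eq:Phi}) we find
\[
\Phi=\frac{BS}{2\sqrt P}\,p+c_0+o(1)\quad(g\to0),\qquad
\Phi=Bp+c_\infty+o(1)\quad(g\to\infty),
\]
with $\im c_0=0$ and $\im c_\infty>0$. Thus $\liminf\im\Phi\ge0$ at both points. On $C_4$ the argument of $d\Phi$ is constant, so $\im\Phi$ is monotonic there and consequently nonnegative. The maximum principle now gives (\ref{eq:pick}).

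The second inequality is
\begin{equation}
(|y|^2)_t<0\quad\text{on }\Gamma. \label{eq:mono}
\end{equation}
We fix a point of $\Gamma$ and integrate $d(\bar ywy_t)$ from it to infinity along the ray $\theta=\text{const}$. On this ray $w$ has a constant phase and $dt=e^{i\sigma}|dt|$, so that at the chosen point
\begin{equation}
-|w|\,\bar yy_t=\int|w|\left(e^{-i\sigma}|y_t|^2+Ee^{i\sigma}|y|^2+Ue^{i\sigma}|y|^2\right)|dt|. \label{eq:ray}
\end{equation}
As we move outwards $\theta_1$ and $\theta_2$ decrease and $\sigma$ increases. By (\ref{eq:sigma}), $0<\sigma<\theta/2<\pi/3$ on the whole path of integration. The first two terms therefore have nonnegative real parts, and the second contributes a strictly positive amount.

For the third term, when $B>0$, we put $\theta_m=\arg(g-S/2)$ and $\varphi=\theta_m-(\theta_1+\theta_2)/2$. Then
\[
\arg(Ue^{i\sigma})=\theta_m-2\theta+\sigma=\varphi-\theta/2.
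\]
This angle is less than $\pi/2$, because $\theta_1\le\theta_m\le\theta_2$ implies $\varphi<\pi/2$. If $\theta\le\pi/2$, it exceeds $-\theta\ge-\pi/2$, because $\theta_m>\theta$ and $\sigma>0$. If $\theta>\pi/2$, then $\arg(g-x)$ is a concave function of $x>0$, so $\varphi\ge0$ and the angle exceeds $-\pi/3$. The real part of (\ref{eq:ray}) is thus positive, which proves (\ref{eq:mono}).

We now introduce
\[
z=wy_t-\Phi y,\qquad J=-\bar yz.
\]
On $C_1$ we have $\im J=R$. On $\Gamma$ the terms containing $U$ cancel in $J_t$, and $J\to0$ at infinity, so that
\begin{equation}
\im J(t)=\int_t^\infty\left[(\im w)\left(|y_t|^2+E|y|^2\right)-(\im\Phi)(|y|^2)_t\right]dt. \label{eq:J}
\end{equation}
Both terms of the integrand are nonnegative. The first is positive if $\lambda>0$, because $0<\lambda\theta<\pi$ by (\ref{eq:sigma}). If $\lambda=0$, then $B=3$ and the second is positive by (\ref{eq:pick}) and (\ref{eq:mono}). Thus $\im J$ is positive on $\Gamma$ and increases as $t\downarrow0$.

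It remains to pass from $\Gamma$ to $C_1$ at the singular point $g=0$. We have
\[
y_t=\frac{z+\Phi y}{w},\qquad z_t=Ewy-\frac{\Phi(z+\Phi y)}{w}.
\]
Here $dt/dg=O(|g|^{1/2})$ and $\Phi=O(1+|p|)$. If $\lambda<3/2$, the coefficients of this system in the variable $g$ are therefore $O(|g|^{\delta-1})$ for some $\delta>0$. Hence $y$, $z$ and $J$ have limits at $g=0$ that do not depend on the direction.

If $\lambda=3/2$, then $\Phi=0$ and the Frobenius exponents of $y$ are both zero. Writing $y=b_0+b_1\log g+O(g\log g)$ we obtain
\[
\im J=2\sqrt P\left[\im(\bar b_0b_1)-|b_1|^2\theta\right]+o(1).
\]
In either case the limit of $\im J$ along $C_1$ is at least its limit along $\Gamma$. We conclude that
\begin{equation}
R(E)>0\qquad(E>0,\ 0<\mu\le3). \label{eq:Rpos}
\end{equation}
Statement (a) follows from (\ref{eq:RD}) and (\ref{eq:dual}).

\section{Alternative model}
\label{sec:wire}

For $G_\beta$ we have $q=\beta P/g^3$. The preceding argument does not apply, and we replace $g^{\lambda/2}$ with an exact solution for $E=0$. We first take $\xi\neq0$.

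At $E=0$ the solution $u$ is positive on $[0,\ell]$. To see this, let $\vartheta=\int_s^\ell\kappa\,ds\in[0,\pi/2]$ and $c=\cos(\sqrt\beta\,\vartheta)\ge0$. Since the curvature decreases on $(0,\ell)$,
\[
c_{ss}+\beta\kappa^2c=\sqrt\beta\,\kappa_s\sin(\sqrt\beta\,\vartheta)<0.
\]
The Wronskian $W=uc_s-u_sc$ vanishes at $\ell$, and $W_s<0$ wherever $u>0$. At a largest zero of $u$ in $[0,\ell)$ we would thus have both $W>0$ and $W=-u_sc\le0$, which is impossible. By Sturm's theorem $E_1^o>0$, so (\ref{eq:RD}) applies to every $n$. Moreover $v<0$ on $[0,\ell)$ at $E=0$, because $(v/u)_s=u^{-2}$.

In the variable $g$, the equation $h_{tt}=qh$ is Fuchsian. Its solutions behave as $1$ and $g^{1/2}$ at infinity, and as $g^{-\epsilon/2}$ and $g^{(3+\epsilon)/2}$ at the origin, where
\[
\epsilon(\epsilon+3)=\beta,\qquad 0<\epsilon<1/3.
\]
Let $h$ be the solution that is analytic at infinity with $h(\infty)=1$. It is real on $C_3$ and $C_4$. We follow its argument around the boundary of $\mathbb H$.

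On $C_3$ we have $q>0$, so $h>1$ and $h_t<0$. On $C_4$, where $t=ix$, we have $h_{xx}=|q|h$ and again $h>1$. The singular exponent must therefore be present at the origin, and
\begin{equation}
h\sim b\,(e^{-i\pi}g)^{-\epsilon/2},\quad b>0,\qquad \arg h=\frac\epsilon2(\pi-\theta)+o(1). \label{eq:h0}
\end{equation}
On $C_2$ we have $h=h(g_2)u+i|h_t(g_2)|v$. Hence $-\pi/2<\arg h<0$ there, and also at $g_1$.

On $C_1$ the quantity $\im(\bar hh_t)$ is constant. It is not zero, for otherwise $\arg h(g_1)$ would equal $\epsilon\pi/2$ modulo $\pi$. Thus $h\ne0$ on $C_1$ and $\arg h$ is strictly monotonic there. It changes by at most $\pi$, because for $q>0$ a nontrivial real solution has at most one zero. In view of (\ref{eq:h0}), it must increase with $t$ from $\arg h(g_1)$ to $\epsilon\pi/2$. In particular $\im(\bar hh_t)>0$ on $C_1$.

The total change of $\arg h$ around the boundary, indented at the origin, is zero. Therefore $h$ has no zeros in $\mathbb H$, and $\arg h$ is a bounded harmonic function. On the boundary it is at most $\epsilon\pi/2$. It is also at least $\frac12\arg t-\frac\pi4$, because this expression vanishes on $C_4$, is negative on $C_3$, and is at most $-\pi/2$ on $C_1\cup C_2$. The maximum principle gives
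\begin{equation}
-\frac\pi4\le\arg h<\frac{\epsilon\pi}{2}\quad\text{on }\Gamma. \label{eq:argh}
\end{equation}
For $g_1=g_2$, equation (\ref{eq:h0}) holds as before. The absence of zeros follows by Hurwitz's theorem, and the weak forms of the bounds on $\arg h$ and $\im(\bar hh_t)$ follow by continuity. The upper bound in (\ref{eq:argh}) remains strict because $\arg h$ is not constant.

For $E>0$ we now put $y=f/h$, which satisfies $(h^2y_t)_t=Eh^2y$. Since $h^{\pm2}dt/dg=O(|g|^{1/2\mp\epsilon})$, both $y$ and $h^2y_t$ have limits at $g=0$ that do not depend on the direction. Integration along $\Gamma$ gives
\[
-\bar y\,h^2y_t\big|_{g=0}=\int_0^\infty h^2\left(|y_t|^2+E|y|^2\right)dt.
\]
On $C_1$ we have $\bar ff_t=\bar hh_t|y|^2+(\bar h/h)\,\bar yh^2y_t$, and $\bar h/h\to e^{-i\epsilon\pi}$ at the origin. Hence
\[
R=-|y(0)|^2\im(\bar hh_t)\big|_{C_1}+\int_0^\infty\im\left(e^{-i\epsilon\pi}h^2\right)\left(|y_t|^2+E|y|^2\right)dt.
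\]
By (\ref{eq:argh}) the argument of $e^{-i\epsilon\pi}h^2$ lies in $(-\pi,0)$. We conclude that
\begin{equation}
R(E)<0\qquad(E>0,\ 0<\beta\le1), \label{eq:Rneg}
\end{equation}
and statement (b) follows from (\ref{eq:RD}).

\section{Perturbation theory}
\label{sec:PT}

The substitution $f=g^{1/4}F$ turns (\ref{eq:schro}) into
\[
-F_{\phi\phi}-QF=0,\qquad Q(g,\xi,E)=g(E+q)+\frac{S-2g}{2g}+\frac{5\Pi}{4g^2}.
\]
The unperturbed level is $E^{(0)}=n^2$ for $H_\mu$ and $E^{(0)}=n^2-\beta$ for $G_\beta$. Since $g=1+\xi/2+\xi(e^{2i\phi}+e^{-2i\phi})/4$, the harmonic $e^{2ij\phi}$ of $Q$ is $O(\xi^{|j|})$. For $j>0$ its leading part is the term in $x^j$ of $Q(1+x,0,E)$, where $x=\xi e^{2i\phi}/4$.

We use the standard reduction to the two resonant harmonics\cite{DM07,A26}. For $(\xi,E)$ near $(0,E^{(0)})$, all the harmonics other than $e^{\pm in\phi}$ can be eliminated by a convergent Neumann series. By reflection symmetry, the remaining $2\times2$ matrix has equal diagonal entries $m_0$ and equal off-diagonal entries $m_1$. Both are analytic, and $m_0=E^{(0)}-E$ at $\xi=0$. The eigenvalues $E_n^{\cos}$ and $E_n^{\sin}$ that arise from $\cos n\phi$ and $\sin n\phi$ solve $m_0\pm m_1=0$, and they are analytic in $\xi$ by the implicit function theorem.

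The entry $m_1$ is a sum over chains of harmonics from $-n$ to $n$, so it is divisible by $\xi^n$. At $E=E^{(0)}$ only the strictly increasing chains contribute to the order $\xi^n$. Their sum is generated by the Frobenius recursion for
\[
T=4\left(x\frac{d}{dx}\right)^2-Q(1+x,0,E^{(0)}).
\]
That is, there are unique numbers $c_1,\dots,c_{n-1}$ and $\omega_n$ such that
\begin{equation}
T\left[x^{-n/2}(1+c_1x+\dots+c_{n-1}x^{n-1})\right]=\omega_nx^{n/2}+O(x^{n/2+1}), \label{eq:omega}
\end{equation}
and the sum equals $\omega_n(\xi/4)^n$. It follows that $E_n^{\cos}-E_n^{\sin}=2\omega_n(\xi/4)^n+O(\xi^{n+1})$. The major axis lies at $\phi=0$ if $\xi<0$ and at $\phi=\pi/2$ if $\xi>0$. In both cases
\begin{equation}
\Delta_n=2\omega_n\left(-\frac{|\xi|}{4}\right)^n+O(|\xi|^{n+1}). \label{eq:PT}
\end{equation}

The point is to prove that $\omega_n\neq0$. We observe that $TF=0$ is precisely equation (\ref{eq:t}) with $g_1=g_2=1$, $g=1+x$, $E=E^{(0)}$ and $f=g^{1/4}F$. Its exponents at $x=0$ are $\pm n/2$. If $\omega_n=0$ there is no logarithm, and every solution is $x^{-n/2}$ times an analytic function. For the solution $e^{-ik\ell}f$ this function has real Taylor coefficients, because the solution is real on $C_3$, where $x>0$. Then $f$ is a constant multiple of a real function on $C_1$, where $x<0$, and $R(E^{(0)})=0$. This contradicts (\ref{eq:Rpos}) for $0<\mu\le3$ and (\ref{eq:Rneg}) for $G_\beta$.

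Negative $\mu$ is covered by (\ref{eq:dual}). The only case with $E^{(0)}=0$ is $\beta=n=1$, and there first-order theory gives $E_1^{\cos}-E_1^{\sin}=3\xi/2+O(\xi^2)$. We have thus proved statement (c).

For $H_\mu$ the coefficient is easily calculated. The number $\omega_n$ does not change if $T$ is multiplied on either side by a series $1+O(x)$. We may therefore replace $T$ with the operator of the equation for $\psi$,
\[
4\left[(1+x)\left(x\frac d{dx}\right)^2+\left(\mu-\frac12\right)x^2\frac{d}{dx}-\frac{n^2}{4}(1+x)^2\right].
\]
Equation (\ref{eq:omega}) then gives $\omega_n=4D_n/[(n-1)!]^2$. Here $D_n$ is the last term of the sequence $\mathcal D_{-1}=0$, $\mathcal D_0=1$,
\begin{equation}
\mathcal D_{j+1}=\left[\left(j-\frac n2\right)^2+\left(\mu-\frac12\right)\left(j-\frac n2\right)-\frac{n^2}{2}\right]\mathcal D_j-\frac{n^2}{4}j(n-j)\mathcal D_{j-1},
\end{equation}
with $j=0,\dots,n-1$. The first cases are
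\begin{equation}
D_1=-\frac\mu2,\quad D_2=2\mu,\quad D_3=\frac38\mu(\mu^2-61),\quad D_4=4\mu(129-4\mu^2). \label{eq:D}
\end{equation}
At $\mu=1/2$ the factor $1+x$ divides out and $D_n=(-n^2/4)^n$. By (\ref{eq:dual}), the Hermitian model of \cite{F25} has
\begin{equation}
E_n^{\cos}-E_n^{\sin}=-\frac{8}{[(n-1)!]^2}\left(-\frac{n^2\xi}{16}\right)^n+O(\xi^{n+1}),
\end{equation}
which is the Levy--Keller formula in the present variables. For $n=1,2,3,4$ the coefficients are $1/2$, $-1/2$, $729/2048$ and $-2/9$, in agreement with the series given in \cite{F25}.

\section{Highly excited states}
\label{sec:high}

Here $\xi\ne0$ is fixed and $\mu$ is any real number. We follow the usual treatment of reflection at a complex singular point\cite{PK61,B82}. From (\ref{eq:q}) and $t^2=g^3[1+O(g)]/(9P)$ we obtain
\[
q=\frac{\nu^2-1/4}{t^2}+O(|t|^{-4/3}),\qquad
\nu=\frac12-\frac\mu3\quad\text{or}\quad\nu=\sqrt{\frac14+\frac\beta9}.
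\]
This estimate holds near $t=0$ and on the whole of $\Gamma$. With $X=kt$, equation (\ref{eq:t}) reads
\[
f_{XX}=\left(1+\frac{\nu^2-1/4}{X^2}+r\right)f,\qquad r=O(k^{-2/3}|X|^{-4/3}),
\]
on the half-line $X\ge1$ and on the lower semicircle $|X|=1$. The integral of $|r|$ along this path is $O(k^{-2/3})$. By variation of constants and Gronwall's inequality, $f$ and $f_X$ differ from $\sqrt{2X/\pi}\,K_\nu(X)$ and its derivative by $O(k^{-2/3})$ on the semicircle.

At $X=e^{-i\pi}x$, $x>0$, the continuation formula for the modified Bessel functions\cite{O74} turns this comparison function into
\[
\sqrt{2x/\pi}\,\left[\pi I_\nu(x)+\sin(\pi\nu)K_\nu(x)-i\cos(\pi\nu)K_\nu(x)\right].
\]
Using $I_\nu K_\nu'-I_\nu'K_\nu=-1/x$ at $x=1$ we find
\[
R=2k\left[\cos\pi\nu+O(k^{-2/3})\right].
\]

We now estimate the other factors in (\ref{eq:RD}). Since $q$ is integrable on $C_3$,
\[
a_1=e^{k\tau}[1+O(1/k)],\qquad a_2=ke^{k\tau}[1+O(1/k)].
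\]
Since $q$ is bounded on $C_2$,
\[
u=\cos k(\ell-s)+O(1/k),\qquad kv=-\sin k(\ell-s)+O(1/k),
\]
and $k=n\pi/2\ell+O(1/n)$ at both eigenvalues. Hence the coefficient of $\Delta_n$ in (\ref{eq:RD}) is $\frac\ell2e^{2k\tau}[1+O(1/n)]$. We conclude that
\begin{equation}
\Delta_n=\frac{2\pi n}{\ell^2}\,e^{-n\pi\tau/\ell}\left[\cos\pi\nu+O(n^{-2/3})\right],\qquad n\to\infty. \label{eq:asym}
\end{equation}
The exponent depends only on the ellipse. The quantization enters the leading term only through $\cos\pi\nu$, which equals $\sin(\pi\mu/3)$ for $H_\mu$ and $\cos(\pi\sqrt{10}/6)$ for the wire.

\section{Accidental degeneracy}
\label{sec:deg}

To prove (d) we may take $\mu>3$, by (\ref{eq:dual}). We show that some $\Delta_n$ takes both signs on $-1<\xi<0$.

If $3<\mu<6$, equation (\ref{eq:asym}) gives $\Delta_n<0$ for any fixed $\xi$ and all large $n$. If $\mu\ge6$, equations (\ref{eq:PT}) and (\ref{eq:D}) give $\Delta_4<0$ for small $|\xi|$.

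We now fix $n$ and let $\xi\to-1$. The eigenvalue $E=E_n^o$ stays bounded, as one sees from the Rayleigh--Ritz principle with trial functions supported in $\pi/4\le\phi\le\pi/2$. It suffices to argue along a sequence on which it converges. On $0\le\phi\le\pi/2$, the even and odd solutions of $H_\mu\psi=E\psi$ satisfy
\[
\psi(\phi)=\psi_0(\phi)-E\int_0^\phi d\phi_1\int_0^{\phi_1}d\phi_2\;g(\phi_1)^{1/2-\mu}g(\phi_2)^{1/2+\mu}\,\psi(\phi_2).
\]
Here $\psi_0=1$ for the even solution, and $\psi_0=N(\phi)/N(\pi/2)$ for the odd one, with $N(\phi)=\int_0^\phi g^{1/2-\mu}d\phi$. The kernel is at most $1$, because $g$ is increasing and $g\le1$.

As $\xi\to-1$ we have $N(\pi/2)\to\infty$, while $N(\pi/2)-N(\phi)$ stays bounded for each $\phi>0$. The second $\psi_0$ therefore tends to $1$ boundedly on $(0,\pi/2]$, and its derivative at $\pi/2$ tends to zero. By dominated convergence, the vectors $(\psi,\psi_\phi)$ of the two solutions at $\pi/2$ have the same limit. This limit is not zero, because the limiting solution tends to $1$ as $\phi\to0$.

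Consider the Pr\"ufer angle $\alpha$, defined by $\tan\alpha=\psi/(g^{\mu-1/2}\psi_\phi)$. It starts at $\pi/2$ for the even solution and at $0$ for the odd one. The difference of the two angles stays in $(0,\pi)$, so at $\phi=\pi/2$ it tends to zero. The angle of the odd solution equals $n\pi/2$ at that point. The angle of the even solution increases with $E$ and reaches $(n+1)\pi/2$ only at $E_n^e$. Hence $\Delta_n>0$ for $\xi$ close to $-1$.

Since $\Delta_n$ is continuous in $\xi$, it vanishes on some noncircular ellipse. This proves (d).

\section{Conclusions}
\label{sec:concl}

We have determined which symmetric orderings remove the degeneracy of the circle on every noncircular ellipse. They are exactly those with $0<|\mu|\le3$. For each of them the two states of a doublet never cross, the even one lies above the odd one when $\mu>0$ and below it when $\mu<0$, and the $n$th level splits at exactly the $n$th order. The behaviour that Fern\'andez inferred for $\mu=-1/2$ is thus shared by the whole range, and his exactly solvable model is the only one with $|\mu|\le3$ that has any degenerate level. For every $|\mu|>3$ some level is degenerate on some noncircular ellipse.

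The Hamiltonian of a thin elliptical wire also has a nondegenerate spectrum for every nonzero eccentricity, with the even state below the odd one and with splitting at exactly the $n$th order. Equation (\ref{eq:asym}) gives the size of the splitting for large $n$ in all these models. We do not claim that the range $0<\beta\le1$ is optimal, and we have not treated von Roos operators with unequal outer exponents.

\end{document}
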